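\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\bnd}{\mathfrak{b}}
\newcommand{\wone}{\omega_1}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\st}{($*$)}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\str}{st}
\DeclareMathOperator{\tp}{top}

\begin{document}
\title[Non-Gruenhage spaces]{Non-Gruenhage spaces with strong diagonals or small weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct in ZFC a locally compact scattered space which has a zero-set diagonal of infinite rank and is not a countable union of Gruenhage subspaces. For each finite rank there is a non-Gruenhage example of cardinality $\bnd$. We also construct in ZFC a locally compact space of weight $\aleph_1$ which has a $G_\delta$-diagonal and is not a countable union of Gruenhage subspaces. It yields a Banach space of density $\aleph_1$ with a strictly convex dual norm and a non-Gruenhage dual ball. The existence of a scattered example of weight $\aleph_1$ is independent of ZFC.
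\end{abstract}

\maketitle

\section{Introduction}

Throughout, spaces are Hausdorff, and we work in ZFC unless further axioms are named. We say that a set $F$ \emph{splits} a set $\Phi$ if $\Phi$ meets both $F$ and its complement. This note concerns the gap between two ways of splitting pairs of points, both of which arise in renorming theory.

\begin{defn}[{\cite{gru:87}, \cite[Proposition 2]{smith:09}}]
A space is \emph{Gruenhage} if there are families $\mathscr{U}_n$ of open sets and sets $R_n$, $n<\omega$, such that every two-point set is split by a member of some $\mathscr{U}_n$, and any two distinct members of $\mathscr{U}_n$ intersect in $R_n$.
\end{defn}

\begin{thm}[{\cite[Theorem 7]{smith:09}}]\label{norm}
For every Gruenhage compact space $K$, there is an equivalent lattice norm on $C(K)$ whose dual norm is strictly convex.
\end{thm}

Orihuela, Smith and Troyanski isolated a weaker property. For scattered compact $K$, it is equivalent to the existence of an equivalent strictly convex dual norm on $C(K)^*$ \cite[Theorem 3.1]{ost}.

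\begin{defn}[{\cite[Definition 2.6]{ost}}]
A space has {\st} if there are families $\mathscr{U}_n$ of open sets, $n<\omega$, such that every two-point set, for some $n$, meets $\bigcup\mathscr{U}_n$ but is contained in no member of $\mathscr{U}_n$.
\end{defn}

The 1-point compactification of a locally compact space with a $G_\delta$-diagonal has {\st}. We shall consider the following stronger diagonal conditions. Given a cover $\mathscr{G}$, let $\str^n(x,\mathscr{G})$ be the set of $y$ for which there are points $x=x_0,\dots,x_n=y$, any two consecutive ones lying in a common member of $\mathscr{G}$.

\begin{defn}[see \cite{ab}]
The diagonal of $X$ has \emph{rank $n$} if there are open covers $\mathscr{G}_k$, $k<\omega$, with $\bigcap_k\str^n(x,\mathscr{G}_k)=\{x\}$ for all $x$. It has \emph{infinite rank} if it has rank $n$ for all $n\geq1$. It is a \emph{zero-set diagonal} if it is the zero set of a continuous real function on $X^2$.
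\end{defn}

Rank 1 is the $G_\delta$-diagonal property. All of these conditions hold in submetrisable spaces, that is, spaces with a coarser metrisable topology. Such spaces are Gruenhage, because metrisable spaces have $\sigma$-discrete bases.

Scattered compact non-Gruenhage spaces with {\st}, of cardinality $\aleph_1$, were obtained in \cite{ost} under additional axioms. Smith then found a ZFC example by twisting two copies of Kurepa's tree $\Lambda$. See \cite{smith:24} for a recent survey of the area.

\begin{thm}[{\cite[Theorem 2.4]{smith:11}}]\label{smith}
There is a locally compact scattered non-Gruenhage space with a $G_\delta$-diagonal.
\end{thm}

Smith's space has cardinality and weight $\cont$. It is the union of two Gruenhage subspaces, since each of its two sheets injects continuously into the Gruenhage space $\Lambda$. We strengthen the diagonal condition, strengthen the failure of Gruenhage's property, and reduce the size. Recall that $\bnd$ is the least size of a subset of $\omega^\omega$ that is unbounded under eventual domination $\leq^*$. It is regular, $\aleph_1\leq\bnd\leq\cont$, and $\bnd<\cont$ is consistent. We construct the following locally compact spaces.
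\begin{enumerate}
\item A scattered space of cardinality $\cont$, with a zero-set diagonal of infinite rank, which is not a countable union of Gruenhage subspaces (Theorem \ref{infinite}).
\item For each $n$, a scattered space of cardinality $\bnd$, with a zero-set diagonal of rank $n$, which is not a finite union of Gruenhage subspaces (Theorem \ref{finite}).
\item A space of weight $\aleph_1$, with a $G_\delta$-diagonal, which is not a countable union of Gruenhage subspaces (Theorem \ref{weight}).
\end{enumerate}

The word `countable' in (1) is best possible. Indeed, a locally compact scattered space with a $G_\delta$-diagonal is locally countable, so it has at most $\aleph_1$ Cantor--Bendixson levels, each of them discrete. The weight in (3) is also best possible, since locally compact spaces of countable weight are metrisable. In Section \ref{limits} we show that, in ZFC alone, the rank in (2) cannot be made infinite and the space in (3) cannot be made scattered. Section \ref{banach} applies (3) to Banach spaces.

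We test for Gruenhage's property as follows.

\begin{prop}\label{test}
Suppose that $\card X\leq\cont$ and that $X$ is a union of $j\leq\aleph_0$ Gruenhage subspaces. Then there are closed sets $F_m\subseteq X$, $m<\omega$, such that any subset of $X$ split by none of them has at most $j$ elements.
\end{prop}

\begin{proof}
By \cite[Proposition 2]{st}, a Gruenhage space of cardinality at most $\cont$ has countably many open sets which between them split all two-point sets. Take such sets in each of the subspaces, extend them to open subsets of $X$, and pass to complements.
\end{proof}

Our scattered spaces are obtained by refining a first countable topology, as in van Douwen's method \cite{vd}. The use of unbounded families in such refinements is due to Todor\v{c}evi\'c \cite[Chapter 2]{tod:89}; see also Nyikos's space of cardinality $\bnd$, described in \cite{nz}. The diagonal conditions come from interlacing sequences of ordinals, a device familiar from the Erd\H{o}s--Hajnal graphs without short odd cycles \cite{eh}. The space of weight $\aleph_1$ retains from \cite{ost,smith:11} the idea of twisting the fibres over a Gruenhage base, but its fibres are Cantor groups and its base is built using measure estimates.

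We write $\Omega$ for the compact group $\{0,1\}^\omega$, and $[s]$ for the set of elements of $\Omega$ that extend $s\in2^{<\omega}$.

\section{The interlacing spaces}\label{scattered}

Fix $\ell$ with $2\leq\ell\leq\omega$, and pairwise disjoint stationary sets $\Sigma_i\subseteq\wone$, $i<\ell$, consisting of limit ordinals. Let $H$ be the set of strictly increasing sequences in $\prod_{i<\ell}\Sigma_i$, regarded as a subspace of $\wone^\ell$ with the product of the order topologies. For each limit $\alpha<\wone$, fix a strictly increasing sequence $(\alpha[n])_{n<\omega}$ with supremum $\alpha$. The sets
\[
O_n(z)=\{w\in H: z_i[n]<w_i\leq z_i\text{ for all }i<\min(n,\ell)\}
\]
form a decreasing clopen base at $z\in H$.

\begin{lem}\label{club}
For every closed $F\subseteq H$ there is a club $C\subseteq\wone$ such that $F$ does not split $H\cap C^\ell$.
\end{lem}

\begin{proof}
Let $k\leq\ell$ be finite. Call a sequence of length $k$ \emph{$k$-large} if it is an initial segment of a member of $F$. Working downwards, call a shorter sequence $\sigma$ $k$-large if
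\[
E(\sigma,k)=\{\alpha<\wone:\sigma^\frown\alpha\text{ is $k$-large}\}
\]
is uncountable. Let $C$ be the club of limit ordinals $\delta$ such that, for all $k$ and all $\sigma\in\delta^{<k}$, we have $E(\sigma,k)\subseteq\delta$ if $E(\sigma,k)$ is countable, and $\sup(E(\sigma,k)\cap\delta)=\delta$ otherwise.

Suppose that $z\in F\cap C^\ell$ and $w\in H\cap C^\ell$. Given $n$, put $k=\min(n,\ell)$. The sequence $z\res k$ is $k$-large. If $z\res(j+1)$ is $k$-large then $z_j\in E(z\res j,k)$, and this set must be uncountable because $z_j\in C$. It follows that the empty sequence is $k$-large. As each $w_j$ belongs to $C$, we can now choose $\alpha_j\in(w_j[n],w_j)$ successively for $j<k$, keeping $(\alpha_0,\dots,\alpha_j)$ $k$-large. Thus $F$ meets $O_n(w)$ for every $n$, and so $w\in F$.
\end{proof}

We say that $z,w\in H$ are \emph{$n$-apart} if $z_{i+n}<w_i$ or $w_{i+n}<z_i$ for some $i$ with $i+n<\ell$. A \emph{packet} is a non-empty closed set $\Phi\subseteq H$ such that
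\begin{enumerate}
\item $\{z\res k:z\in\Phi\}$ is finite for every finite $k\leq\ell$, and
\item distinct elements of $\Phi$ are $n$-apart whenever $1\leq n<\ell$.
\end{enumerate}
If $\ell$ is finite then packets are finite, and there are $\aleph_1$ of them. If $\ell=\omega$ then there are at most $\cont$ packets, since each is determined by a countable set of finite sequences.

\begin{lem}\label{packets}
Let $C\subseteq\wone$ be a club. Then $C^\ell$ contains arbitrarily large finite packets if $\ell$ is finite, and an uncountable packet if $\ell=\omega$.
\end{lem}

\begin{proof}
If $\ell$ is finite, take any finite list of elements of $H\cap C^\ell$, each lying entirely below the next.

If $\ell=\omega$, divide $\omega$ into consecutive intervals $J_k$ with $\card J_k=k+1$. Run through $2^{<\omega}$ in order of length, and for $s\in2^k$ choose a strictly increasing $b_s\in\prod_{i\in J_k}(\Sigma_i\cap C)$ lying above all ordinals chosen so far. For $u\in\Omega$, put $z^u=\bigcup_kb_{u\res k}$. The map $u\mapsto z^u$ is continuous, so its range is closed in $H$, and it clearly satisfies (1). If $u\res k\neq v\res k$ and $k\geq n$, then $i=\min J_k$ witnesses that $z^u$ and $z^v$ are $n$-apart.
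\end{proof}

Next, we define the underlying set of our spaces. Given a set $S$ of triples whose last entries are packets, let
\[
X(S)=\{(t,z):t=(A,f,\Phi)\in S\text{ and }z\in\Phi\}.
\]
By recursion on $\xi<\wone$, let $T_\xi$ consist of all $(A,f,\Phi)$ such that $f\in\omega^\omega$, $\Phi$ is a packet, and $A=(A_j)$ is a possibly empty sequence of length at most $\omega$ in $X(\bigcup_{\eta<\xi}T_\eta)$. Put $T=\bigcup_{\xi<\wone}T_\xi$ and $X=X(T)$. Both sets have cardinality $\cont$. The \emph{stage} of $(t,z)\in X$ is the least $\xi$ with $t\in T_\xi$.

Fix distinct $r_t\in\Omega$, $t\in T$. The injection $(t,z)\mapsto(r_t,z)$ into $\Omega\times H$ induces a Hausdorff topology on $X$, which we call \emph{coarse}. For $s\in2^n$ and $z\in H$, let
\[
O(s,z)=\{(t',z')\in X:r_{t'}\in[s]\text{ and }z'\in O_n(z)\}.
\]
The sets $O_n(x)=O(r_t\res n,z)$ form a decreasing clopen base at $x=(t,z)$ in the coarse topology. If $t=(A,f,\Phi)$, define by recursion on the stage
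\[
V(x)=\{x\}\cup\bigcup_{n<\omega}\ \bigcup_{j<f(n)}\big(V(A_j)\cap O_n(x)\big),
\]
where undefined terms $A_j$ are ignored. Declare $U\subseteq X$ to be open if, for each $x\in U$, there is $n$ with $V(x)\cap O_n(x)\subseteq U$. Call $S\subseteq T$ \emph{transitive} if $A$ is a sequence in $X(S)$ whenever $(A,f,\Phi)\in S$.

\begin{prop}\label{topology}
This topology refines the coarse one, and it is locally compact and scattered. If $S$ is transitive then $X(S)$ is open.
\end{prop}

\begin{proof}
The first assertion is clear. By induction on the stage, each $V(x)$ is open. It is also compact. Indeed, an open set containing $x$ contains some $V(x)\cap O_n(x)$. The rest of $V(x)$ is covered by the finitely many subsets $V(A_j)\cap O_i(x)$, $i<n$, $j<f(i)$, which are compact by the inductive hypothesis.

All points of $V(x)\setminus\{x\}$ have smaller stage than $x$. Hence, in any non-empty set, a point of least stage is relatively isolated. Finally, if $S$ is transitive then, by induction again, $V(x)\subseteq X(S)$ for all $x\in X(S)$.
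\end{proof}

\begin{defn}
The spaces $X(S)$, where $S$ is transitive, are the \emph{interlacing spaces} of length $\ell$.
\end{defn}

\begin{prop}\label{diagonal}
Every interlacing space of length $\ell$ has a zero-set diagonal, which has rank $n$ whenever $1\leq n<\ell$.
\end{prop}

\begin{proof}
It is enough to consider $X$. Let $N_k$ be the set of pairs $((t,z),(t',w))\in X^2$ such that $r_t\res k=r_{t'}\res k$ and
\[
z_i<w_{i+1}\quad\text{and}\quad w_i<z_{i+1}\qquad\text{whenever }i+1<\min(k,\ell).
\]
This is an open set containing the diagonal. Because $\Sigma_i\cap\Sigma_{i+1}=\varnothing$, it is unchanged if the two inequalities between ordinals are made non-strict. So it is closed as well.

Let $1\leq n<\ell$. Suppose that, for every $k$, the points $(t,z)$ and $(t',w)$ are joined by a chain of $n$ steps, each in $N_k$. Then $r_t=r_{t'}$, so $t=t'$ and $z,w$ belong to the same packet. Moreover, $z_i<w_{i+n}$ and $w_i<z_{i+n}$ whenever $i+n<\ell$. Thus $z$ and $w$ are not $n$-apart, and $z=w$.

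Consequently, the covers $\mathscr{G}_k=\{U\text{ open}:U^2\subseteq N_k\}$ witness rank $n$. The case $n=1$ shows that the continuous function $\sum_k2^{-k}\mathbf{1}_{X^2\setminus N_k}$ vanishes exactly on the diagonal.
\end{proof}

Now suppose that closed sets $F_m\subseteq X$, $m<\omega$, are given. For a sequence $A$ in $X$ and a packet $\Phi$, let $g_{A,\Phi}(n)$ be the least $N$ with the following property: if $m\leq n$, $s\in2^n$, $z\in\Phi$ and $A$ has a term in $F_m\cap O(s,z)$, then it has one of index less than $N$. This is well defined, because only finitely many sets $F_m\cap O(s,z)$ are involved for each $n$.

We call $S\subseteq T$ \emph{rich} for $(F_m)$ if, for every countable $D\subseteq X(S)$ and every packet $\Phi$, there is $(A,f,\Phi)\in S$ such that the range of $A$ contains $D$ and $f\not\leq^*g_{A,\Phi}$.

\begin{lem}\label{rich}
If $S$ is rich for $(F_m)$, then there is a club $C$ with the following property. For every packet $\Phi\subseteq C^\ell$ there is $t=(A,f,\Phi)\in S$ such that no $F_m$ splits $\{t\}\times\Phi$.
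\end{lem}

\begin{proof}
For $s\in2^{<\omega}$, let $F_{m,s}$ be the closure in $H$ of
\[
\{z:(t,z)\in F_m\cap X(S)\text{ for some $t$ with }r_t\in[s]\}.
\]
By Lemma \ref{club}, there is a club $C$ such that no $F_{m,s}$ splits $H\cap C^\ell$. Let $\Phi\subseteq C^\ell$ be a packet. There are only countably many sets $F_m\cap X(S)\cap O(s,w)$ with $w\in\Phi$. Let $D\subseteq X(S)$ be a countable set meeting each of them that is non-empty, and take $t=(A,f,\Phi)\in S$ as in the definition of richness.

Suppose that $(t,z)\in F_m$ and $w\in\Phi$. We show that $x=(t,w)$ belongs to $F_m$. Take any $n\geq m$ with $f(n)>g_{A,\Phi}(n)$, and let $s=r_t\res n$. Then $z\in F_{m,s}$, so $w\in F_{m,s}$, and therefore $F_m\cap X(S)\cap O(s,w)$ is non-empty. Hence $A_j\in F_m\cap O_n(x)$ for some $j<f(n)$. By definition, this $A_j$ lies in $V(x)\cap O_n(x)$. Since $n$ can be taken arbitrarily large and $F_m$ is closed, $x\in F_m$.
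\end{proof}

\begin{thm}\label{infinite}
There is a locally compact scattered space of cardinality $\cont$ which has a zero-set diagonal of infinite rank and is not a countable union of Gruenhage subspaces.
\end{thm}

\begin{proof}
Take $X$ with $\ell=\omega$. The set $T$ is rich for every sequence $(F_m)$ of closed sets, so by Lemmas \ref{packets} and \ref{rich}, some uncountable set is split by no $F_m$. Now apply Propositions \ref{test}, \ref{topology} and \ref{diagonal}.
\end{proof}

To reduce the cardinality we need small rich sets. When $\bnd>\aleph_\omega$, we shall use the following case of Shelah's theorem on the ideal $I[\kappa]$.

\begin{thm}[{\cite[Section 1]{shelah:93}}]\label{shelah}
Let $\kappa>\aleph_2$ be regular. There are countable sets $a_\xi\subseteq\kappa$, $\xi<\kappa$, such that stationarily many $\delta<\kappa$ have a cofinal subset of order type $\wone$ whose proper initial segments all belong to $\{a_\xi:\xi<\delta\}$.
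\end{thm}

\begin{thm}\label{finite}
For every $n\geq1$, there is a locally compact scattered space of cardinality $\bnd$ which has a zero-set diagonal of rank $n$ and is not a finite union of Gruenhage subspaces.
\end{thm}

\begin{proof}
Let $\ell=n+1$. It suffices to find a transitive $S\subseteq T$ of cardinality $\bnd$ which, for every sequence $(F_m)$ of closed subsets of $X$, has a rich subset. Indeed, by Lemmas \ref{packets} and \ref{rich}, the interlacing space $X(S)$ then contains arbitrarily large finite sets split by no $F_m$, and we conclude as before.

Fix an unbounded sequence $(f_\zeta)_{\zeta<\bnd}$ that is strictly increasing under $\leq^*$. Given $g\in\omega^\omega$, we have $f_\zeta\not\leq^*g$ for all sufficiently large $\zeta$. Recall that, for finite $k$, the countable subsets of a set of size $\aleph_k$ have a cofinal family of size at most $\aleph_k$. So for each $R\subseteq T$ with $\card R<\aleph_\omega$, we can fix a family $\mathscr{A}(R)$ of at most $\card R+\aleph_1$ sequences in $X(R)$, such that every countable subset of $X(R)$ is contained in the range of one of them. For $a\subseteq\bnd$, put
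\[
R[a]=R\cup\{(A,f_\zeta,\Phi):A\in\mathscr{A}(R),\ \zeta\in a,\ \Phi\text{ a packet}\}.
\]
This set is transitive if $R$ is.

If $\bnd<\aleph_\omega$, define $S_\xi=(\bigcup_{\eta<\xi}S_\eta)[\bnd]$ for $\xi<\wone$. Then $S=\bigcup_\xi S_\xi$ is transitive, has cardinality $\bnd$, and is rich for every $(F_m)$.

Otherwise, take $(a_\xi)_{\xi<\bnd}$ from Theorem \ref{shelah}. For $a\subseteq\bnd$ of order type at most $\wone$, define recursively
\[
S(a)=\bigcup_{\eta\in a}S(a\cap\eta)[a].
\]
Each $S(a)$ is transitive and has cardinality at most $\aleph_1$. If $a$ has order type $\wone$, then $S(a)$ is the increasing union of the sets $S(a\cap\eta)$, $\eta\in a$. Put $S=\bigcup_{\xi<\bnd}S(a_\xi)$. Unboundedly many $f_\zeta$ occur in $S$, so $\card S=\bnd$.

Let $(F_m)$ be given. Since $\bnd>\aleph_1$ is regular, for each $\xi<\bnd$ there is $h(\xi)<\bnd$ such that $f_\zeta\not\leq^*g_{A,\Phi}$ whenever $\zeta\geq h(\xi)$, $A\in\mathscr{A}(S(a_\xi))$ and $\Phi$ is a packet. Choose $\delta$ closed under $h$, with a cofinal subset $a$ as in Theorem \ref{shelah}. Then $S(a)\subseteq S$, and we claim that $S(a)$ is rich. A countable $D\subseteq X(S(a))$ lies in $X(S(a\cap\eta))$ for some $\eta\in a$, and $a\cap\eta=a_\xi$ for some $\xi<\delta$. Take $A\in\mathscr{A}(S(a_\xi))$ whose range contains $D$, and $\zeta\in a$ above $h(\xi)$. For every packet $\Phi$, the triple $(A,f_\zeta,\Phi)\in S(a)$ is as required.
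\end{proof}

\section{A bundle of weight $\aleph_1$}\label{bundle}

Give $\Omega$ its Haar probability measure $\lambda$ and its usual ultrametric $d$, so that $d(u,v)\leq2^{-k}$ if and only if $u\res k=v\res k$. Fix distinct $r_\alpha\in\Omega$, $\alpha<\wone$. The base of our bundle is the set $Y=\wone\times\Omega^2$, with \emph{levels} $Y_\alpha=\{\alpha\}\times\Omega^2$. Put $Y_{<\beta}=\bigcup_{\alpha<\beta}Y_\alpha$ and
\[
\pi(\alpha,r,q)=(r,q),\qquad\rho(\alpha,r,q)=d(r,r_\alpha).
\]
For $K\subseteq Y$ with measurable sections, let
\[
\lambda_\alpha(K)=\lambda\{q:(\alpha,r_\alpha,q)\in K\}.
\]

We define topologies on the sets $Y_{<\beta}$, $\beta\leq\wone$, by recursion, so that the following hold.
\begin{enumerate}
\item[(a)] $Y_{<\beta}$ is Hausdorff and has a base of at most $\card\beta+\aleph_0$ compact open sets. For $\alpha<\beta$, the space $Y_{<\alpha}$ is an open subspace.
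\item[(b)] The map $\pi$ is continuous and restricts to a homeomorphism on each level, and $\rho$ is upper semicontinuous.
\item[(c)] If $K\subseteq Y_{<\beta}$ is compact then $(\lambda_\alpha(K))_{\alpha<\wone}\in c_0(\wone)$.
\end{enumerate}
Along the way, we obtain compact open sets $V_\alpha$ with $Y_\alpha\subseteq V_\alpha\subseteq Y_{<\alpha+1}$. At limit stages we take the union of the previous bases. Condition (c) persists, because every compact set lies in an earlier space.

Suppose that $\beta<\wone$ and that $Y_{<\beta}$ has been topologised. Cover it by compact open sets $\varnothing=K_0\subseteq K_1\subseteq\cdots$, and fix an injection $e:\beta\to\omega$. For $\alpha<\beta$, let $n(\alpha)$ be the largest $n\leq e(\alpha)$ such that $\lambda_\alpha(K_n)<2^{-n}$. By (c), the map $\alpha\mapsto n(\alpha)$ is finite-to-one. For each $s\in2^{n(\alpha)}$ we have $\lambda([s])>\lambda_\alpha(K_{n(\alpha)})$, so we can choose
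\[
y(\alpha,s)=(\alpha,r_\alpha,q)\notin K_{n(\alpha)},\qquad\text{where }q\in[s].
\]
Each $K_n$ contains only finitely many of these points, so they form a closed discrete set. List them without repetition as $y_j$, $j<J\leq\omega$. Choose pairwise disjoint compact open sets $B_j\ni y_j$ such that, if $y_j\in Y_\alpha$, then
\begin{equation}\label{pieces}
B_j\subseteq V_\alpha\setminus K_{n(\alpha)},\qquad\sup_{B_j}\rho\leq2^{-j},\qquad\sup_{\xi<\wone}\lambda_\xi(B_j)\leq2^{-j}.
\end{equation}
The second requirement can be met because $\rho(y_j)=0$. For the third, start with any compact neighbourhood of $y_j$. By (c), the inequality fails for only finitely many $\xi$, and since $\lambda$ has no atoms, we can deal with these by shrinking the neighbourhood.

Now put $V_{\beta,k}=Y_\beta\cup\bigcup_{j\geq k}B_j$ and $V_\beta=V_{\beta,0}$, and add to the base the countably many sets
\[
W(y,k)=V_{\beta,k}\cap\pi^{-1}([r\res k]\times[q\res k]),\qquad y=(\beta,r,q),\ k<\omega.
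\]

\begin{prop}
Conditions {\rm(a)--(c)} hold for $Y_{<\beta+1}$, and each $V_{\beta,k}$ is compact and open.
\end{prop}

\begin{proof}
The sets $W(y,k)$ decrease with $k$ and have open traces on $Y_{<\beta}$. Moreover, $W(y',k)=W(y,k)$ whenever $y'\in W(y,k)\cap Y_\beta$. So we do have a base, the $V_{\beta,k}$ are open, and $\pi$ has the properties in (b). By \eqref{pieces} and the ultrametric inequality, $\rho\leq\max(\rho(y),2^{-k})$ on $W(y,k)$, so $\rho$ is upper semicontinuous.

Points of $Y_\beta$ are separated by $\pi$. Each $K_n$ meets only finitely many $B_j$, so it misses some $V_{\beta,k}$. Hence the space is Hausdorff.

Given an open cover of $V_{\beta,k}$, compactness of $\Omega^2$ yields finitely many members that cover $V_{\beta,k'}$ for some $k'\geq k$. What remains is a finite union of sets $B_j$. Thus $V_{\beta,k}$ is compact, and so is its closed subset $W(y,k)$.

Finally, every compact set lies in some $V_\beta\cup K_n$. For $\xi\neq\beta$ we have $\lambda_\xi(V_\beta)=\sum_j\lambda_\xi(B_j)$, and by \eqref{pieces} this series converges in the norm of $c_0(\wone)$. This gives (c).
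\end{proof}

This completes the construction of $Y$.

\begin{prop}\label{base}
The space $Y$ is Gruenhage, and the covers $\{W(z,k):z\in Y\}$, $k<\omega$, witness that it has a $G_\delta$-diagonal.
\end{prop}

\begin{proof}
Let $x\neq y$. If $\pi(x)\neq\pi(y)$ then, for large $k$, no $W(z,k)$ contains both points, and one of the countably many open sets $\pi^{-1}([s]\times[t])$ splits $\{x,y\}$.

Suppose instead that $\pi(x)=\pi(y)$. Then $x\in Y_\alpha$ and $y\in Y_\beta$ with $\alpha\neq\beta$. As $r_\alpha\neq r_\beta$, we may assume that $\rho(x)>0$. Choose $k$ with $2^{-k}<\rho(x)$ and $y\notin V_{\alpha,k}$. For every $\gamma$, we have $\rho\leq2^{-k}$ on $V_{\gamma,k}\setminus Y_\gamma$. So if $x\in W(z,k)$ then $z\in Y_\alpha$, and hence $y\notin W(z,k)$.

To finish, let $R_k=\{z:\rho(z)<2^{-k}\}$. The sets $R_k\cup Y_\gamma=R_k\cup V_{\gamma,k+1}$, $\gamma<\wone$, are open, any two of them intersect in $R_k$, and $R_k\cup Y_\beta$ splits $\{x,y\}$.
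\end{proof}

Let $Q$ be a countable dense subset of $\Omega$. By a theorem of Todor\v{c}evi\'c \cite{tod:87}, there is a colouring $c:[\wone]^2\to Q$ which takes every value on the pairs from any uncountable set.

\begin{lem}\label{colour}
Let $\Gamma\subseteq\wone$ and $g\in Q$. For all but countably many $\beta\in\Gamma$, there are distinct $\alpha_i\in\Gamma\cap\beta$, $i<\omega$, with $c(\alpha_i,\beta)=g$ and $r_{\alpha_i}\to r_\beta$.
\end{lem}

\begin{proof}
Otherwise, there are $s\in2^{<\omega}$ and uncountably many $\beta\in\Gamma$ such that $[s]$ contains $r_\beta$ but contains no $r_\alpha$ with $\alpha\in\Gamma\cap\beta$ and $c(\alpha,\beta)=g$. No pair of these ordinals has colour $g$, a contradiction.
\end{proof}

We use $c$ to twist the product $L=Y\times\Omega$. Define $\tau_\beta:V_\beta\to\Omega$ recursively as follows. Let $\tau_\beta=0$ on $Y_\beta$. If $B_j$ is one of the sets chosen at stage $\beta$ and $y_j\in Y_\alpha$, let
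\[
\tau_\beta=\tau_\alpha+c(\alpha,\beta)\qquad\text{on }B_j.
\]
By induction on $\beta$, the function $\tau_\beta-\tau_\xi$ is constant near every point of $V_\beta\cap Y_\xi$. Hence $\tau_\beta-\tau_\gamma$ is locally constant on $V_\beta\cap V_\gamma$. It follows that there is a unique topology on $L$ for which all the maps
\[
\varphi_\beta:V_\beta\times\Omega\to L,\qquad\varphi_\beta(y,u)=(y,u+\tau_\beta(y)),
\]
are open embeddings of the product spaces $V_\beta\times\Omega$. The projection $p:L\to Y$ is continuous and proper. The space $L$ is Hausdorff and locally compact, with cardinality $\cont$ and weight at most $\aleph_1$. Each subspace $Y_\beta\times\Omega$ carries its product topology.

\begin{thm}\label{weight}
The locally compact space $L$ has weight $\aleph_1$ and a $G_\delta$-diagonal, and it is not a countable union of Gruenhage subspaces.
\end{thm}

\begin{proof}
Let $\mathscr{G}_k$ consist of the sets $\varphi_\beta(W(z,k)\times[s])$, where $\beta<\wone$, $z\in Y_\beta$ and $s\in2^k$. If $(y,u)$ and $(y',u')$ lie in a common member of $\mathscr{G}_k$ for every $k$, then $y=y'$ by Proposition \ref{base}, and then $u\res k=u'\res k$ for every $k$. So $L$ has a $G_\delta$-diagonal.

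Let $F_m\subseteq L$, $m<\omega$, be closed. By Proposition \ref{test}, it is enough to find an uncountable set split by no $F_m$; this also rules out countable weight. Define
\begin{align*}
F_m^\alpha&=\{(q,u)\in\Omega^2:((\alpha,r_\alpha,q),u)\in F_m\},\\
\Gamma(m,s,t)&=\{\alpha<\wone:[s]\times[t]\subseteq F_m^\alpha\},\qquad s,t\in2^{<\omega}.
\end{align*}
Fix $\beta<\wone$ outside the countable exceptional sets that Lemma \ref{colour} gives for all $\Gamma(m,s,t)$ and all $g\in Q$. We claim that
\begin{equation}\label{spread}
[s]\times[t]\subseteq F_m^\beta\quad\text{implies}\quad[s]\times\Omega\subseteq F_m^\beta.
\end{equation}

Indeed, let $q\in[s]$ and $u\in\Omega$, and choose $g\in Q$ with $u+g\in[t]$. Take $\alpha_i\in\Gamma(m,s,t)\cap\beta$ as in Lemma \ref{colour}. In the notation of stage $\beta$ of the construction, let
\[
x_i=y(\alpha_i,q\res n(\alpha_i))=(\alpha_i,r_{\alpha_i},q_i).
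\]
Since $n(\alpha_i)\to\infty$, we have $q_i\to q$. The $x_i$ are distinct terms of the list $(y_j)$, so they converge to $x=(\beta,r_\beta,q)$. Moreover, $\tau_\beta(x_i)=c(\alpha_i,\beta)=g$. Therefore
\[
(x_i,u+g)=\varphi_\beta(x_i,u)\longrightarrow\varphi_\beta(x,u)=(x,u).
\]
For large $i$ we have $(q_i,u+g)\in[s]\times[t]$, so $(x_i,u+g)\in F_m$. Hence $(x,u)\in F_m$, which proves \eqref{spread}.

By \eqref{spread}, the interior of the closed set $F_m^\beta$ has the form $U_m\times\Omega$. The union $M$ of the boundaries of the sets $F_m^\beta$ is meagre in $\Omega^2$. By the Kuratowski--Ulam theorem, there is $q$ such that $E=\{u:(q,u)\notin M\}$ is comeagre. The uncountable set $\{(\beta,r_\beta,q)\}\times E$ is contained in $F_m$ if $q\in U_m$, and is disjoint from $F_m$ otherwise.
\end{proof}

\begin{cor}
There is a compact space of weight $\aleph_1$ which has {\st} and is not a countable union of Gruenhage subspaces, namely the 1-point compactification of $L$.
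\end{cor}

\section{Spaces of small cardinality}\label{limits}

A space is \emph{$\sigma$-discrete} if it is a countable union of relatively discrete subsets. Such spaces are Gruenhage: if $D$ is discrete and $R$ is the complement of $\overline{D}$, then $R$ and the sets $R\cup\{x\}$, $x\in D$, are open, and between them they split every pair that meets $D$.

We shall use two known facts. Compact spaces with {\st} are countably tight \cite[Section 4]{ost}, and finite powers of countably tight compact spaces are countably tight \cite{mal}. Given neighbourhoods $W_y$ of points $y$, call a set $E$ \emph{free} if $x\notin W_y$ for all distinct $x,y\in E$. Free sets are discrete. The next lemma is essentially due to Balogh \cite{balogh}, building on work of Szentmikl\'ossy. We include a proof of the form that we need.

\begin{lem}\label{balogh}
Assume $\mathrm{MA}(\kappa)$. Let $K$ be compact and countably tight, and let $Z\subseteq K$ have cardinality at most $\kappa$. For $y\in Z$, let $W_y$ be a clopen neighbourhood of $y$ such that $W_y\cap Z$ is countable. Then $Z$ is a countable union of free sets.
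\end{lem}

\begin{proof}
Order by extension the finite partial functions from $Z$ to $\omega$ whose fibres are free. Any point can be added to the domain of such a function, so it is enough to show that this order is ccc.

Suppose that $(p_\alpha)_{\alpha<\wone}$ is an antichain. We may assume that the domains form a $\Delta$-system, that the $p_\alpha$ agree on the root, and that the remainders $F_\alpha$ all have size $n\geq1$. Put $W^\alpha=\bigcup_{y\in F_\alpha}W_y$. Since $W^\alpha\cap Z$ is countable, we may also assume that $F_\beta\cap W^\alpha=\varnothing$ for $\alpha<\beta$. By incompatibility, $F_\alpha$ then meets $W^\beta$ if and only if $\alpha\leq\beta$.

Regard the $F_\alpha$ as points of $K^n$, and let $v$ be a complete accumulation point of them. The set of tuples with a coordinate in $W^\beta$ is clopen and contains $F_\alpha$ exactly when $\alpha\leq\beta$. So it omits $v$, and $v$ is not in the closure of $\{F_\alpha:\alpha\leq\beta\}$ for any $\beta$. This contradicts the countable tightness of $K^n$.
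\end{proof}

\begin{thm}\label{ma}\leavevmode
\begin{enumerate}
\item Under $\mathrm{MA}(\kappa)$, every locally compact space of cardinality at most $\kappa$ with a $G_\delta$-diagonal is $\sigma$-discrete.
\item Under $\mathrm{MA}(\aleph_1)$, every countably tight compact space of cardinality $\aleph_1$ is $\sigma$-discrete.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Compact subsets are metrisable and have cardinality less than $\cont$, so they are countable. Thus each point has a countable compact open neighbourhood, and Lemma \ref{balogh} applies in the 1-point compactification.

(2) Such a space $K$ is scattered, because $\aleph_1<\cont$. For a non-empty clopen set $B$, let $\tp B$ be the finite set of its points of greatest Cantor--Bendixson rank. Choose clopen sets $U_x$ with $\tp U_x=\{x\}$. Write $K$ as the union of a continuous increasing chain $(A_\xi)_{\xi<\wone}$ of countable sets, such that $\tp B\subseteq A_\xi$ for every non-empty $B$ in the algebra $\mathscr{B}_\xi$ generated by $\{U_x:x\in A_\xi\}$.

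Let $x\in A_{\xi+1}\setminus A_\xi$. Among the $B\in\mathscr{B}_\xi$ containing $x$, minimise first the rank of the points of $\tp B$ and then their number, and pick $x^-\in\tp B\subseteq A_\xi$. If $x\in B'\in\mathscr{B}_\xi$ then $\tp(B\cap B')=\tp B$, so $x^-\in B'$. Thus $x$ and $x^-$ belong to the same members of $\mathscr{B}_\xi$.

Put $W_x=U_x$ for $x\in A_0$, and $W_x=U_x\cap W_{x^-}$ otherwise. By induction, $x\in W_x\in\mathscr{B}_\xi$ whenever $x\in A_\xi$. Also $x^-\notin W_x$, since $x\in U_{x^-}$ implies that $x^-$ has greater rank than $x$.

Let $E$ be free, and let $Z=\{x\notin A_0:x^-\in E\}$. We claim that $W_y\cap Z\subseteq A_\xi$ whenever $y\in Z\cap A_\xi$. Indeed, if $x\in(W_y\cap Z)\setminus A_\xi$ then $x^-\in W_y\subseteq W_{y^-}$. Freeness gives $x^-=y^-$, contrary to $y^-\notin W_y$. By Lemma \ref{balogh}, $Z$ is a countable union of free sets.

It follows by induction that, for each $n$, the points which reach $A_0$ after $n$ applications of $x\mapsto x^-$ form a countable union of free sets. Every point reaches $A_0$ after finitely many steps, so $K$ is $\sigma$-discrete.
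\end{proof}

\begin{cor}
The existence of a compact non-Gruenhage space with {\st} and cardinality $\aleph_1$ is independent of ZFC. So is the existence of a locally compact scattered non-Gruenhage space with a $G_\delta$-diagonal and weight $\aleph_1$.
\end{cor}

\begin{proof}
Weight and cardinality agree for infinite locally compact scattered spaces. Both kinds of space exist if $\bnd=\aleph_1$, by Theorem \ref{finite} (see also \cite{ost}). Neither exists under $\mathrm{MA}(\aleph_1)$, by Theorem \ref{ma}.
\end{proof}

Thus the least cardinality of a space as in Theorem \ref{smith} is at most $\bnd$, and at least the first $\kappa$ for which $\mathrm{MA}(\kappa)$ fails. We do not determine it when these bounds differ. The next result shows that Theorems \ref{infinite} and \ref{finite} cannot be merged.

\begin{prop}
It is consistent with ZFC that $\bnd=\aleph_1$ and every space of cardinality $\aleph_1$ with a diagonal of infinite rank is Gruenhage.
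\end{prop}

\begin{proof}
Consider the following statement.
\begin{itemize}
\item[($\dagger$)] Given $\aleph_1$ families of finite subsets of $\wone$, each having arbitrarily large members, there is a partition of $\wone$ into countable intervals such that each family has a member with two points in the same interval.
\end{itemize}
Let $P$ consist of the finite sets of pairwise disjoint closed bounded intervals of $\wone$, ordered by reverse inclusion. This is a version of Baumgartner's forcing for adding a club \cite{baum}. It is proper: if $M$ is a countable elementary submodel, $p\in P\cap M$ and $\delta=M\cap\wone$, then $p\cup\{[\delta,\delta]\}$ is $M$-generic. If a finite set has more than $2\card p+1$ elements, then two of them lie in the same interval of $p$ or in the same gap of $p$, and hence in one interval of an extension of $p$. So ($\dagger$) follows from the forcing axiom for proper posets of size $\aleph_1$, which is consistent relative to ZFC \cite[Chapter III]{shelah:98}.

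Now add $\aleph_1$ Cohen reals, which makes $\bnd=\aleph_1$. This preserves ($\dagger$). Indeed, given $\aleph_1$ names $\dot{\mathscr{S}}$ for families, apply ($\dagger$) in the ground model to the families
\[
\{s:\text{some extension of $q$ forces }s\in\dot{\mathscr{S}}\},
\]
where $q$ ranges over the $\aleph_1$ Cohen conditions. By density, the resulting partition works in the extension.

Assume ($\dagger$), and let $X$ have underlying set $\wone$ and a diagonal of infinite rank. Take open covers $\mathscr{G}_k$ such that, for all $x\neq y$ and $n$, some $k$ satisfies $y\notin\str^n(x,\mathscr{G}_k)$. Put $\mu_k^j(x)=\min\str^j(x,\mathscr{G}_k)$, which is non-increasing in $j$. For $x\neq y$, consider the family of sets
\[
\{\mu_k^2(x),\mu_k^4(x),\dots,\mu_k^{2n}(x)\},\qquad\text{where }y\notin\str^{4n}(x,\mathscr{G}_k).
\]
Either one of these lists has a repetition, or the family has arbitrarily large members. So ($\dagger$) gives a partition such that, for all $x\neq y$, there are $k$ and $j$ with $y\notin\str^{2j+1}(x,\mathscr{G}_k)$ and with $\mu_k^j(x)$, $\mu_k^{j+2}(x)$ in the same interval.

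Let $e:\wone\to\omega$ be injective on each interval. Fix $k,j,i$, and let $E$ be the set of $x$ such that $\mu_k^j(x)$ and $\mu_k^{j+2}(x)$ lie in the same interval and $e(\mu_k^j(x))=i$. If $x,x'\in E$ and $x'\in\str^2(x,\mathscr{G}_k)$, then $\mu_k^{j+2}(x)\leq\mu_k^j(x')$ and $\mu_k^{j+2}(x')\leq\mu_k^j(x)$. So all four ordinals lie in one interval, and $\mu_k^j(x)=\mu_k^j(x')$. Hence the open sets
\[
U_\alpha=\bigcup\{\str^1(x,\mathscr{G}_k):x\in E,\ \mu_k^j(x)=\alpha\},\qquad\alpha<\wone,
\]
are pairwise disjoint. If $x\in E$ and $\alpha=\mu_k^j(x)$, then $x\in U_\alpha\subseteq\str^{2j+1}(x,\mathscr{G}_k)$. As $k,j,i$ vary, these countably many disjoint families split all pairs, so $X$ is Gruenhage.
\end{proof}

\section{The space $C_0(L)^*$ has a strictly convex dual norm}\label{banach}

The space $L$ of Section \ref{bundle} is neither Gruenhage nor scattered, so neither Theorem \ref{norm} nor \cite[Theorem 3.1]{ost} applies to it directly. However, the characters of $\Omega$ allow us to lift a norm from the base.

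\begin{prop}
The Banach space $C_0(L)$ has density $\aleph_1$ and an equivalent norm whose dual norm is strictly convex. Its dual ball, in the weak$^*$ topology, is not a countable union of Gruenhage subspaces.
\end{prop}

\begin{proof}
The statements about the density and the dual ball follow from Theorem \ref{weight}, because $L$ embeds in the dual ball. We construct the norm.

By Proposition \ref{base}, the 1-point compactification of $Y$ is Gruenhage. Restrict the norm given by Theorem \ref{norm} to $C_0(Y)$. This is a lattice norm and, by the Hahn--Banach theorem, its dual norm is still strictly convex. We denote both by $\|\cdot\|_Y$.

Every $\mu\in C_0(L)^*$ is a Radon measure, so it is carried by countably many of the compact metrisable sets $Y_\beta\times\Omega$. For each of the countably many continuous characters $\chi:\Omega\to\{1,-1\}$, define a bounded linear map $P_\chi:C_0(L)^*\to C_0(Y)^*$ by
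\[
(P_\chi\mu)(B)=\int_{p^{-1}(B)}\chi(u)\,d\mu(y,u).
\]
By the Stone--Weierstrass theorem, applied on each $Y_\beta\times\Omega$, these maps separate the points of $C_0(L)^*$.

Let $E_\chi$ be the set of $f\in C_0(L)$ such that $f(y,u)=\chi(u)f(y,0)$ for all $y$ and $u$. For $f\in E_\chi$ we have $|f|=\hat f\circ p$ with $\hat f\in C_0(Y)$. We claim that
\begin{equation}\label{lsc}
\|P_\chi\mu\|_Y=\sup\Big\{\int f\,d\mu:f\in E_\chi,\ \|\hat f\|_Y\leq1\Big\}.
\end{equation}
One inequality follows from
\[
\int f\,d\mu=\int f(y,0)\,d(P_\chi\mu)(y)\leq\int\hat f\,d|P_\chi\mu|.
\]

For the other, choose $\gamma<\wone$ such that $p^{-1}(Y_{<\gamma})$ carries $\mu$. Partition $Y_{<\gamma}$ into countably many compact open sets $D_i\subseteq V_{\beta_i}$, and put $\varepsilon(y,u)=\chi(u+\tau_{\beta_i}(y))$ for $y\in D_i$. This function is continuous on $p^{-1}(Y_{<\gamma})$. Let $\nu$ be the image of $\varepsilon\mu$ under $p$. Since $\varepsilon(y,u)=\chi(u)\varepsilon(y,0)$, we have $|\nu|=|P_\chi\mu|$, and so $\|\nu\|_Y=\|P_\chi\mu\|_Y$. As $\|\cdot\|_Y$ is a lattice norm, $\|\nu\|_Y$ is the supremum of $\int h\,d\nu$ over those $h\in C_0(Y)$ with $\|h\|_Y\leq1$ that vanish off finitely many $D_i$. For such $h$, the function $f=\varepsilon\cdot(h\circ p)$, extended by zero, belongs to $E_\chi$ and satisfies $\hat f=|h|$ and $\int f\,d\mu=\int h\,d\nu$. This proves \eqref{lsc}.

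By \eqref{lsc}, each seminorm $\mu\mapsto\|P_\chi\mu\|_Y$ is weak$^*$ lower semicontinuous. If $(\chi_n)$ lists the characters, then
\[
N(\mu)^2=\|\mu\|^2+\sum_n2^{-n}\|P_{\chi_n}\mu\|_Y^2
\]
therefore defines an equivalent dual norm. Suppose that $N(\mu)=N(\mu')=N(\frac12(\mu+\mu'))$. By the usual convexity argument, each of the seminorms above takes the same value at these three points. Strict convexity of $\|\cdot\|_Y$ gives $P_{\chi_n}\mu=P_{\chi_n}\mu'$ for all $n$, whence $\mu=\mu'$.
\end{proof}

\end{document}
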